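\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in,a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\ud}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\taue}{\tau_{\mathcal E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Exact rates under asymptotically normal reflection]{Diffusions with asymptotically normal reflection: effective cross-section and exact rates of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
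We consider a driftless diffusion in a horn-shaped domain of any dimension, with a reflection field that becomes normal at infinity. Bre\v{s}ar, Mijatovi\'c and Wade found the polynomial exponents that govern its return times, its invariant distribution and its convergence to stationarity. Under their hypotheses alone we obtain first-order asymptotics for all three, including at the critical growth rates of the domain. In particular, the total variation distance to stationarity at time $t$ is asymptotic to an explicit multiple of the stationary tail at level $\sqrt t$.

The results are expressed through one function, the effective cross-section. It exists whenever the slope of the boundary and the axial part of the reflection tend to zero. In that generality it gives necessary and sufficient integral tests for recurrence, positive recurrence and uniform ergodicity. We compute it under a Dini condition, and show that otherwise it can contain an arbitrary slowly varying factor.
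\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A diffusion reflected in a long horn is pushed along the axis whenever it meets the wall. If the horn has a polynomial profile and the reflection is asymptotically normal, these pushes add up to a drift of the critical order $1/x$. Bre\v{s}ar, Mijatovi\'c and Wade~\cite{BMW} showed that the process can then be transient, null recurrent or positive recurrent. They bounded its return-time tails, its stationary tail and its distance to stationarity above and below by powers, with an arbitrarily small loss in the exponent. Here we replace these bounds by asymptotic equalities, with no additional hypothesis, and we cover both critical cases. We also extend the classification to all profiles with vanishing slope and to covariances that need not converge.

The setting is that of~\cite{BMW}. Let $d\ge1$ and $\cD:=\{z=(x,y)\in[0,\infty)\times\R^d:|y|\le b(x)\}$, where $b(0)=0$ and $b>0$ on $(0,\infty)$. The process $Z=(X,Y)$ in $\cD$ solves
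\begin{equation}\label{eq:SDE}
\ud Z_t=\Sigma^{1/2}(Z_t)\,\ud W_t+\phi(Z_t)\,\ud L_t
\end{equation}
up to its explosion time $\taue$. Here $W$ is a Brownian motion in $\R^{d+1}$, $\phi$ is an inward vector field on $\partial\cD$, and the local time $L$ increases only when $Z\in\partial\cD$. With $e_x$ the unit vector along the axis, we split the coefficients into axial and transverse parts:
\[
a_1:=\langle\Sigma e_x,e_x\rangle,\qquad a_2:=\Tr\Sigma-a_1,\qquad
\phi_1:=\langle\phi,e_x\rangle,\qquad \phi_2:=-\langle\phi,(0,y/|y|)\rangle .
\]
We write $\cD[v,w]:=\{z\in\cD:v\le x\le w\}$ and $\cD_v:=\cD[v,v]$, and set
\[
\tau_v:=\inf\{t\ge0:X_t=v\},\qquad \varsigma_r:=\inf\{t\ge0:X_t\le r\}.
\]
The letter $x$ always denotes the first coordinate of $z$, and limits as $x\to\infty$ are uniform in $y$. For a signed measure $\lambda$ we put $\|\lambda\|_\TV:=\sup_B|\lambda(B)|$.

\subsection{The main results}
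The assumptions are listed in Section~\ref{sec:ass}. The weakest one, (N), consists of standard regularity conditions and
\begin{equation}\label{eq:N}
b'(x)\to0,\qquad \phi_1(z)\to0\qquad\text{as }x\to\infty.
\end{equation}
Assumption (P) adds that, for some $\beta\in\R$ and $\sigma_1,\sigma_2,s_0,c_0>0$,
\begin{equation}\label{eq:P}
\frac{xb'(x)}{b(x)}\to\beta,\qquad a_i=\sigma_i^2+o(1)\ \ (i=1,2),\qquad \phi_1=s_0b'(x)(1+o(1)),\qquad \phi_2=c_0+o(1).
\end{equation}
The hypotheses (D2), (C2), (V2) of~\cite{BMW} amount to (P) together with $\beta<1$ and $b''\to0$. Let
\[
\beta_c:=\frac{c_0\sigma_1^2}{s_0\sigma_2^2},\qquad m_c:=\frac{1-\beta/\beta_c}{2},\qquad M_c:=m_c-1 .
\]
By~\cite[Thms~1.1--1.3]{BMW}, under those hypotheses $Z$ is transient if $\beta>\beta_c$. It is recurrent, with $\P_z(\varsigma_r>t)=t^{-m_c+o(1)}$, if $\beta<\beta_c$. If $\beta<-\beta_c$, it has an invariant distribution $\pi$ with tail $x^{-2M_c+o(1)}$, and $\|\P_z(Z_t\in\cdot)-\pi\|_\TV=t^{-M_c+o(1)}$.

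To go further we need a function in place of an exponent. We show in Section~\ref{sec:A} that under (N) the limit
\begin{equation}\label{eq:mu}
\mu(B):=\lim_{x\to\infty,\ n>x}\ \frac{\E_z\int_0^{\tau_n}\ind\{Z_t\in B\}\,\ud t}{\E_z\int_0^{\tau_n}\ind\{X_t\le1\}\,\ud t}
\end{equation}
exists for bounded Borel sets $B$ and defines a Radon measure on $\cD$. Moreover, there is a right-continuous function $A$ such that
\begin{equation}\label{eq:Adens}
\int_{\cD[v,w]}a_1\,\ud\mu=\int_v^wA(u)\,\ud u,\qquad 0<v<w .
\end{equation}
We call $A$ the \emph{effective cross-section}. It is locally bounded away from zero on some half-line $[x_*,\infty)$, and we set
\[
S(x):=1+\int_{x_*}^{x\vee x_*}\frac{\ud u}{A(u)} .
\]

We say that $Z$ is \emph{transient} if $X_t\to\infty$ a.s.\ as $t\uparrow\taue$. It is \emph{recurrent} if $\taue=\infty$ and $\varsigma_r<\infty$ a.s., and \emph{positive recurrent} if also $\E_z\varsigma_r<\infty$, for all $z\in\cD$ and $r>0$. It is \emph{uniformly ergodic} if $\sup_z\|\P_z(Z_t\in\cdot)-\pi\|_\TV\to0$ for a probability measure $\pi$.

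\begin{thm}\label{thm:class}
Suppose that \textup{(N)} holds, and let $r>0$.
\begin{itemize}
\item[(a)] If $\int^\infty1/A<\infty$, then $Z$ is transient, and $\P_z(\varsigma_r<\infty)\sim C_r\int_x^\infty1/A$ as $x\to\infty$, for some $C_r\in(0,\infty)$.
\item[(b)] If $\int^\infty1/A=\infty$, then $Z$ is recurrent, and $\mu$ is its unique $\sigma$-finite invariant measure up to a constant factor. For $x>r$ the limit
\[
h_r(z):=\lim_{n\to\infty}S(n)\,\P_z(\tau_n<\varsigma_r)
\]
exists in $(0,\infty)$, and $h_r(z)\sim S(x)$ as $x\to\infty$.
\item[(c)] $Z$ is positive recurrent if and only if $\int^\infty A<\infty$. It is uniformly ergodic if and only if $\int^\infty SA<\infty$.
\end{itemize}
\end{thm}

The next result computes $A$ from the coefficients. For large $x$, define $k:=\phi_1/(b\phi_2)$ on $\partial\cD$ and $q:=a_2/a_1$ on $\cD$. Let $\bar k(x):=k(x,b(x)e)$, for a fixed unit vector $e\in\R^d$, and $\bar q(x):=q(x,0)$. Put
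\[
\omega(x):=\osc k+\sup|k|\cdot\osc q+b(x)\sup k^2,
\]
where oscillations and suprema are taken over the part of $\partial\cD$ or $\cD$ with first coordinate in $[x-2b(x),x+2b(x)]$. Assumption (P+) is a Dini condition on the convergence in~\eqref{eq:P}.

\begin{thm}\label{thm:A}
\begin{itemize}
\item[(a)] Under \textup{(N)}, as $v\to\infty$ and uniformly in $w\ge v$,
\[
\log\frac{A(w)}{A(v)}=\int_v^w\bar k\bar q+O\Big(\int_v^w\omega\Big)+o(1).
\]
In particular, if $\int^\infty\omega<\infty$, then $A(x)\sim C\exp\int^x\bar k\bar q$ for some $C\in(0,\infty)$.
\item[(b)] Under \textup{(P)}, $A$ is regularly varying with index $\beta/\beta_c$.
\item[(c)] Under \textup{(P+)}, $A(x)\sim C\,b(x)^{1/\beta_c}$ for some $C\in(0,\infty)$. Thus $Z$ is recurrent if and only if $\int^\infty b^{-1/\beta_c}=\infty$, and positive recurrent if and only if $\int^\infty b^{1/\beta_c}<\infty$.
\end{itemize}
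\end{thm}

The last two theorems need no rate of convergence in~\eqref{eq:P}.

\begin{thm}\label{thm:return}
Suppose that \textup{(P)} holds and $Z$ is recurrent, so that $\beta\le\beta_c$. For all $r>0$ and $z\in\cD$ with $x>r$,
\[
\P_z(\varsigma_r>t)\sim\frac{h_r(z)}{\Gamma(1+m_c)\,S(\sigma_1\sqrt{2t})}\qquad\text{as }t\to\infty .
\]
The right-hand side is regularly varying with index $-m_c$.
\end{thm}

\begin{thm}\label{thm:TV}
Suppose that \textup{(P)} holds and $Z$ is positive recurrent, so that $\beta\le-\beta_c$. Let $\pi:=\mu/\mu(\cD)$ and $\bar\pi(u):=\pi(\{z\in\cD:x>u\})$.
\begin{itemize}
\item[(a)] The tail $\bar\pi(u)\sim(\sigma_1^2\mu(\cD))^{-1}\int_u^\infty A$ is regularly varying with index $-2M_c$.
\item[(b)] Uniformly for $z$ in compact subsets of $\cD$,
\begin{equation}\label{eq:TV}
\|\P_z(Z_t\in\cdot)-\pi\|_\TV\sim\frac{\bar\pi(\sigma_1\sqrt{2t})}{\Gamma(1+M_c)}\qquad\text{as }t\to\infty .
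\end{equation}
\item[(c)] For every $z\in\cD$ and every bounded Borel set $B$,
\[
\P_z(Z_t\in B)-\pi(B)=(\pi(B)+o(1))\,\frac{\bar\pi(\sigma_1\sqrt{2t})}{\Gamma(1+M_c)} .
\]
\end{itemize}
\end{thm}

\subsection{Discussion of the main results}

\subsubsection{Stability and its critical case}
The right-hand side of~\eqref{eq:TV} does not depend on the starting point. Under (P+) it is asymptotic to a multiple of $\int_{\sqrt t}^\infty b^{1/\beta_c}$. If $b(x)=x^\beta$ for large $x$ and $\beta<-\beta_c$, this is a multiple of $t^{-M_c}$.

The case $\beta=-\beta_c$ is not treated in~\cite{BMW}, where ergodicity at a logarithmic rate is predicted under suitable extra assumptions~\cite[\S1.2.1]{BMW}. Our results confirm this. Under (P+), if $b(x)=(x\log^\gamma x)^{-\beta_c}$ for large $x$, then $Z$ is positive recurrent exactly when $\gamma>1$. The distance in~\eqref{eq:TV} is then asymptotic to a multiple of $(\log t)^{1-\gamma}$.

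For normally reflected Brownian motion in a domain of finite volume, $\pi$ is the uniform distribution~\cite[Prop.~1]{Pinsky}. So (P) alone gives the fully explicit formula
\[
\|\P_z(Z_t\in\cdot)-\pi\|_\TV\sim\frac{1}{\Gamma((1-d\beta)/2)}\cdot\frac{\int_{\sqrt{2t}}^\infty b(u)^d\,\ud u}{\int_0^\infty b(u)^d\,\ud u}.
\]

\subsubsection{Sharpness}
Under (P), regular variation cannot be improved to a pure power law. Take $\Sigma=I$, a non-zero $\beta<1$, and, for large $x$,
\[
b(x)=x^\beta,\qquad \phi(z)=\Big(\Big(s_0+\frac{\alpha(x)}{d\beta}\Big)b'(x),\,-\frac{y}{|y|}\Big),
\]
where $\alpha$ is smooth, $\alpha(x)\to0$ and $x\alpha'(x)$ is bounded. The hypotheses of~\cite{BMW} hold with $\beta_c=1/(ds_0)$. Here $\bar k\bar q=(\beta/\beta_c+\alpha(x))/x$ and $\omega(x)=O(x^{\beta-2})$, so Theorem~\ref{thm:A}(a) gives
\[
A(x)\sim C\,x^{\beta/\beta_c}\exp\int^x\frac{\alpha(u)}u\,\ud u .
\]
Every slowly varying function is asymptotic to an exponential of this form~\cite[Thm~1.8.2]{BGT}. Hence the two-sided bounds of~\cite{BMW} are in general false with no loss in the exponent. The example also shows that each of $\beta=\beta_c$ and $\beta=-\beta_c$ admits both neighbouring types of behaviour in one and the same domain. Finally, $A$ is not comparable to $b^{1/\beta_c}$ when $\int^\infty\alpha(u)\,\ud u/u=\infty$, so the Dini condition on $\phi$ in Theorem~\ref{thm:A}(c) cannot be dropped.

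\subsubsection{Rapidly narrowing domains}
Theorems~\ref{thm:class} and~\ref{thm:A}(a) apply beyond polynomial profiles. Suppose that for large $x$ we have $b(x)=\exp(-x^\gamma)$ with $\gamma>0$, $a_i=\sigma_i^2$ and $\phi_1/\phi_2=s_0b'/c_0$. Then $\omega$ is integrable, $A\sim Cb^{1/\beta_c}$, and $S(x)A(x)$ is of order $x^{1-\gamma}$. So $Z$ is uniformly ergodic if and only if $\gamma>2$. Theorem~\ref{thm:class}(c) extends the test of Burdzy, Chen and Marshall for planar horns~\cite[Prop.~2.11]{BCM} to every dimension and to non-reversible processes, for horns with vanishing slope. An extension to higher dimensions is proposed in~\cite[\S1.4]{BMW}.

\subsubsection{The proofs}
The Lyapunov functions of~\cite{BMW} need slack to absorb the error terms in~\eqref{eq:P}, and this causes the loss in the exponents. We count crossings instead. Section~\ref{sec:harnack} shows that positive harmonic functions are almost constant on distant cross-sections. In Section~\ref{sec:A} we deduce that the reciprocals of crossing intensities add up asymptotically, like resistances in series, although $Z$ need not be reversible. Section~\ref{sec:formula} computes $A$ from a stationarity identity. Sections~\ref{sec:return} and~\ref{sec:stability} combine these facts with a Bessel limit and a coupling.

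\subsection{A heuristic}
Under (P), one may think of $X$ as a diffusion with generator $f\mapsto\sigma_1^2(Af')'/(2A)$. Its scale function is $S$ and its speed density is proportional to $A$. At large scales it resembles a Bessel process of dimension $1+\beta/\beta_c$.

In the stable case, start a second copy of $Z$ from $\pi$. Once that copy reaches a compact set, it can soon be coupled with the first. So the distance in~\eqref{eq:TV} should be the stationary mass that has not arrived by time $t$, namely $\P_\pi(\varsigma_r>t)$. The Gamma function comes from the law of the Bessel hitting time of zero.

\subsection{Related literature}
For normally reflected Brownian motion in sufficiently regular horns, Pinsky~\cite{Pinsky} proved the tests for recurrence and positive recurrence, with $A=b^d$. Criteria related to uniform ergodicity for normal reflection in higher dimensions appear in~\cite{BBC}. The use of a cross-section as a one-dimensional speed density is known in physics as the Fick--Jacobs approximation~\cite{Zwanzig}. Equation~\eqref{eq:SDE} was constructed in~\cite{MMW}, which studies the case where $\phi_1$ has a positive limit. The lower-bound method of~\cite{BMW} was extended to general Markov processes in~\cite{BM}. The bounds there contain unspecified constants and an iterated logarithm.

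In one dimension, exact tail asymptotics for Markov chains with drift of order $1/x$ are due to Denisov, Korshunov and Wachtel~\cite{DKW}. Regular variation of return probabilities for transient chains of this type is proved in~\cite{LMW}. For diffusion in a logarithmic potential, the incomplete Gamma profile behind~\eqref{eq:TV} was derived in~\cite{KB,DLBK}, and transition densities of Bessel-like diffusions are studied in~\cite{SN}. Theorem~\ref{thm:TV}(c) is an analogue of Rogozin's remainder estimate in renewal theory~\cite{Rogozin}.

Harnack inequalities for oblique derivative problems are known in the analytic literature, see e.g.~\cite{Lieberman}. We give a probabilistic proof of the version we need. The stationarity identity~\eqref{eq:BAR} is the basic adjoint relationship, cf.~\cite{KR}. The test function $|y|^2$ is used to relate local time to ordinary time in~\cite{Pinsky}.

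\section{Modelling assumptions and preliminary results}

\subsection{Modelling assumptions}\label{sec:ass}
The basic conditions are (D1), (C1), (V1) of~\cite{BMW}.
\begin{itemize}
\item[(B)] The function $b$ is continuous, $b(0)=0$, and $b$ is positive and $C^2$ on $(0,\infty)$. As $x\to0$, $\liminf bb'>0$ and $b''/(b')^3$ has a limit in $(-\infty,0]$. The symmetric matrix $\Sigma$ is bounded and Lipschitz, and $\Sigma\ge\delta I$ for some $\delta>0$. The field $\phi$ is bounded and $C^2$, and its component along the inward unit normal is bounded below by a positive constant.
\item[(N)] (B) and~\eqref{eq:N} hold.
\item[(P)] (N) and~\eqref{eq:P} hold.
\item[(P+)] (P) holds with $\beta<1$. The four $o(1)$ terms in~\eqref{eq:P} are $O(\alpha(x))$, for a non-increasing $\alpha\ge0$ with $\int^\infty\alpha(x)\,\ud x/x<\infty$. In addition, either $\int^\infty|b''|<\infty$ or $xb'(x)/b(x)=\beta+O(\alpha(x))$.
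\end{itemize}
The condition $\int^\infty|b''|<\infty$ holds whenever $b$ is eventually convex or concave. Assumption (P+) is implied by the conditions (D2+), (C2+), (V2+) used for $\beta=\beta_c$ in~\cite[Thm~1.1(c)]{BMW}.

Under (B), $\cD$ is a $C^2$ domain, and~\eqref{eq:SDE} has a unique strong solution, which is a continuous strong Markov process up to $\taue=\lim_{n\to\infty}\tau_n$~\cite[Lem.~4.3, Thm~A.1]{MMW}.

\emph{From now on \textup{(N)} is in force.} The normal component of $\phi$ is $(b'\phi_1+\phi_2)/\sqrt{1+(b')^2}$, so $\phi_2$ is bounded below by a positive constant for large $x$. Since $b'\to0$, we have $b(x)=o(x)$ and
\begin{equation}\label{eq:bflat}
b(x+sb(x))/b(x)\to1\quad\text{as $x\to\infty$, locally uniformly in }s\in\R .
\end{equation}
The letters $c,C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

\subsection{It\^o's formula and local estimates}
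Let $\cG f:=\frac12\Tr(\Sigma\nabla^2f)$. For $f\in C^2$,
\begin{equation}\label{eq:ito}
\ud f(Z)=\langle\nabla f,\Sigma^{1/2}\ud W\rangle+\cG f\,\ud t+\langle\nabla f,\phi\rangle\,\ud L .
\end{equation}
In particular,
\begin{equation}\label{eq:Y2}
\ud|Y|^2=2\langle(0,Y),\Sigma^{1/2}\ud W\rangle+a_2\,\ud t-2b\phi_2\,\ud L .
\end{equation}
When we take expectations at an exit time $T$ from a bounded set, we first stop at $T\wedge t$ and then let $t\to\infty$.

\begin{lem}\label{lem:local}
Let $O:=\{z\in\cD:r<x<n\}$, where $r\in\R$ and $r\vee0<n<\infty$. Let $K\subset O$ be compact, let $B\subset O\setminus\partial\cD$ be a closed ball, and let $0<t_1\le t_2$. There is $\eta>0$ such that
\[
\P_z(Z_t\in\cdot\,,\ Z_s\in O\text{ for all }s\le t)\ge\eta\Vol(\cdot\cap B),\qquad z\in K,\ t\in[t_1,t_2].
\]
Moreover, $\sup_{z\in\cD[0,n]}\E_z[\tau_n+L_{\tau_n}]<\infty$.
\end{lem}

\begin{proof}
Choose a $C^2$ function $G$ that is positive in the interior of $\cD$ and equals the distance to $\partial\cD$ at the points of $\cD$ near $\partial\cD\cap\overline O$. Let $T$ be the first time that $G(Z)\ge s$ or $Z\notin O$. For small $s$ we have $\cG(G^2)\ge\delta/2$ on $\overline O\cap\{G\le s\}$, while $\nabla(G^2)$ vanishes on $\partial\cD\cap\overline O$. So $\E_zT\le2s^2/\delta$. Applying~\eqref{eq:ito} to $G$ gives $\E_zL_T\le Cs$, and then~\eqref{eq:SDE} gives $\E_z\sup_{t\le T}|Z_t-z|\le Cs$.

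Fix $s$ small enough. Then there is a compact $K'\subset O\setminus\partial\cD$ such that $\P_z(T\le t_1/2,\,Z_T\in K')\ge1/2$ for $z\in K$. Take a smooth connected open set that contains $K'\cup B$ and has closure in $O\setminus\partial\cD$. The diffusion killed on leaving this set has a positive continuous transition density~\cite{Aronson}. This density is bounded below on $[t_1/2,t_2]\times K'\times B$, and the first claim follows from the strong Markov property at $T$.

Now take $O=\cD\cap\{x<n+1\}$, $K=\cD[0,n]$ and $B\subset\{x>n\}$. We get $\sup_K\P_z(\tau_n>1)<1$, so $\sup_K\E_z\tau_n<\infty$. Formula~\eqref{eq:ito} for $G$ gives $\E_zL_{\tau_n}\le C(1+\E_z\tau_n)$.
\end{proof}

On the scale of the width of the domain, $X$ is almost a martingale.

\begin{lem}\label{lem:ruin}
Fix $N\ge1$. Let $v\to\infty$ with $N^{-1}\le(w-v)/b(v)\le N$, and let $T:=\tau_v\wedge\tau_w$. Uniformly in $z\in\cD[v,w]$,
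\[
\P_z(\tau_w<\tau_v)=\frac{x-v}{w-v}+o(1),\qquad \E_z\int_0^Ta_1\,\ud t=(x-v)(w-x)+o(b(v)^2),
\]
and $\E_zL_T=O(b(v))$.
\end{lem}

\begin{proof}
Write $b=b(v)$. By~\eqref{eq:bflat} and~\eqref{eq:Y2}, $\E_zL_{T\wedge t}\le C(b+\E_z[T\wedge t]/b)$. Apply~\eqref{eq:ito} to $(x-v)(w-x)$. The boundary term is $o(b)\,\ud L$, because $\phi_1\to0$. Hence
\[
\delta\,\E_z[T\wedge t]\le N^2b^2+o\big(b^2+\E_z[T\wedge t]\big).
\]
So $\E_zT=O(b^2)$ and $\E_zL_T=O(b)$. The same application of~\eqref{eq:ito} now gives the second formula. The first follows from $\E_zX_T-x=\E_z\int_0^T\phi_1\,\ud L=o(b)$.
\end{proof}

\section{A Harnack inequality on cross-sections}\label{sec:harnack}

A bounded Borel function $g$ on $\cD[v,w]$ is \emph{harmonic} there if $g(z)=\E_zg(Z_{\tau_v\wedge\tau_w})$ for all $z\in\cD[v,w]$. The same identity then holds at all earlier stopping times. We use the interior Harnack inequality of Krylov and Safonov~\cite{KS}, in the probabilistic form of~\cite[Ch.~V, \S7]{Bass}. It states that if $g\ge0$ is harmonic and the ball $B(z,2s)$ lies in the interior of $\cD[v,w]$, then $\sup_{B(z,s)}g\le C\inf_{B(z,s)}g$, where $C$ depends only on $d$, $\delta$ and the bound on $\Sigma$.

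\begin{prop}\label{prop:harnack}
For every $\eps>0$ there is $N_\eps\ge1$ such that the following holds for all large $v$. If $g\ge0$ is harmonic on $\cD[v-N_\eps b(v),v+N_\eps b(v)]$, then
\[
\sup_{\cD_v}g\le(1+\eps)\inf_{\cD_v}g .
\]
\end{prop}

We first show that the process escapes from the boundary at every small scale. Let $\Delta(z):=b(x)-|y|$.

\begin{lem}\label{lem:escape}
There is $H\ge1$ with the following property. For all $z$ with $x$ large and all $0<s\le b(x)/(4H)$, the time $T:=\inf\{t:\Delta(Z_t)\ge s\text{ or }|X_t-x|\ge Hs\}$ satisfies $\P_z(\Delta(Z_T)\ge s)\ge1/2$.
\end{lem}

\begin{proof}
The constants $C$ in this proof do not depend on $H$. We may assume that $\Delta(z)<s$, and that $x$ is so large that $|b'|\le1/H$ on $[x-b(x),\infty)$. Up to time $T$ we then have $|b(X)-b(x)|\le s$. Therefore $V:=b(x)+s-|Y|$ lies in $[0,3s]$, and $|Y|\ge b(x)/2$. By~\eqref{eq:ito},
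\[
\ud V=\ud\mathcal M+\vartheta\,\ud t+\phi_2\,\ud L,\qquad |\vartheta|\le C/b(x),
\]
where $\mathcal M$ is a martingale with $\ud[\mathcal M]\ge\delta\,\ud t$. As $V\phi_2\ge0$, It\^o's formula for $V^2$ gives $(\delta-C/H)\E_zT\le9s^2$. For large $H$ it follows that $\E_zT\le Cs^2$. The equation for $V$ then gives $\E_zL_T\le Cs$. Hence $\E_z|X_T-x|\le Cs$, and $\P_z(|X_T-x|\ge Hs)\le C/H$. This is at most $1/2$ for large $H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:harnack}]
Write $b=b(v)$ and $\cD(\ell):=\cD[v-\ell,v+\ell]$.

\smallskip
\noindent\emph{Step 1: there is $C_0$ such that $\sup_{\cD_v}g\le C_0\inf_{\cD_v}g$ whenever $v$ is large and $g\ge0$ is harmonic on $\cD(2b)$.}
For $z\in\cD(b)\setminus\partial\cD$, the ball $B(z,\Delta(z)/2)$ lies in the interior of $\cD(2b)$. Moving $z$ towards the axis by $\Delta(z)/5$ multiplies $\Delta$ by $6/5$, until the axis is reached. From there, a bounded number of such steps along the axis leads to $(v,0)$. The interior inequality therefore gives constants $C,\gamma$ such that, for $0<s\le b$,
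\begin{equation}\label{eq:chain}
C^{-1}(s/b)^\gamma g(v,0)\le g(z)\le C(b/s)^\gamma g(v,0)\qquad\text{if }z\in\cD(b),\ \Delta(z)\ge s .
\end{equation}
Let $s_j:=b/(8Hj^2)$ and $\ell_j:=H(s_1+\dots+s_{j-1})<b/4$, and put $g_j:=\sup_{\cD(\ell_j)}g$. For $z\in\cD(\ell_j)$, stop at the time $T$ of Lemma~\ref{lem:escape} with $s=s_j$. Then $Z_T\in\cD(\ell_{j+1})$, so~\eqref{eq:chain} yields
\[
g_j\le Cj^{2\gamma}g(v,0)+\tfrac12g_{j+1}.
\]
Since $g$ is bounded, iteration gives $\sup_{\cD_v}g=g_1\le Cg(v,0)$. Stopping with $s=s_1$ and using the lower bound in~\eqref{eq:chain} gives $\inf_{\cD_v}g\ge c\,g(v,0)$.

\smallskip
\noindent\emph{Step 2.} Fix an integer $i\ge1$ and let $N:=2\cdot3^{i+1}$. Take $v$ large, depending on $N$. Let $2b\le\ell\le Nb/3$, and let $g\ge0$ be harmonic on $\cD(3\ell)$. By Lemma~\ref{lem:ruin}, from any point of $\cD(\ell)$ the process hits any given cross-section of $\cD(\ell)$ before leaving $\cD(3\ell)$ with probability at least $1/3$. Step~1 applies to that cross-section, so
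\[
\sup_{\cD(\ell)}g\le C_1\inf_{\cD(\ell)}g,\qquad C_1:=3C_0 .
\]
Applied to $g-\inf_{\cD(3\ell)}g$, this gives $\osc_{\cD(\ell)}g\le(1-1/C_1)\osc_{\cD(3\ell)}g$. Hence, if $g\ge0$ is harmonic on $\cD(Nb)$,
\[
\osc_{\cD(2b)}g\le(1-1/C_1)^i\sup_{\cD(Nb/3)}g\le C_1(1-1/C_1)^i\inf_{\cD_v}g .
\]
It remains to choose $i$ with $C_1(1-1/C_1)^i\le\eps$.
\end{proof}

\section{The effective cross-section and the recurrence classification}\label{sec:A}

\subsection{Intensities of additive functionals}
Let $0<v<w\le X_0$. The first visit of $X$ to $v$, the next visit to $w$, the next visit to $v$, and so on, divide time into \emph{downcrossings} and \emph{upcrossings} of $[v,w]$. Let $U_t(v,w)$ be the number of upcrossings completed by time $t$. At $t=\tau_n$, where $n>X_0$, it equals the number of completed downcrossings.

A \emph{functional below $r$} is one of the processes
\[
\int_0^tf(Z_s)\,\ud s,\qquad\int_0^tf(Z_s)\,\ud L_s,\qquad U_t(v,w),
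\]
where $f\ge0$ is bounded, Borel and zero outside $\cD[0,r]$, and $w\le r$. For such a functional $F$, Lemma~\ref{lem:local} shows that $\E_zF_{\tau_n}$ is bounded on $\cD[r,n]$. For $U(v,w)$ this is because $\inf_{\cD_w}\P_z(\tau_n<\tau_v)>0$. Let $F^0_t:=\int_0^t\ind\{X_s\le1\}\,\ud s$. By the same lemma, $F^0_{\tau_n}$ and $U_{\tau_n}(v,w)$ have positive mean when $r\le x<n$.

\begin{lem}\label{lem:intensity}
For every functional $F$ below $r$, the finite limit
\[
\langle F\rangle:=\lim_{x\to\infty,\ n>x}\E_zF_{\tau_n}/\E_zF^0_{\tau_n}
\]
exists. For fixed $r$, the ratio is $(1+o(1))\langle F\rangle$ uniformly in $F$.
\end{lem}

\begin{proof}
Assume that $r\ge1$, and fix $\eps>0$. Take $v$ large, with $v-N_\eps b(v)>r$, and put $w:=v+N_\eps b(v)$. The function $g_F(z):=\E_zF_{\tau_w}$ is harmonic on $\cD[v-N_\eps b(v),w]$. If $w\le x<n$, then $F$ increases only during upcrossings of $[v,w]$. By the strong Markov property, $\E_zF_{\tau_n}=\int_{\cD_v}g_F\,\ud\lambda$, where $\lambda$ is the mean counting measure of the starting points of the upcrossings before $\tau_n$. The measure $\lambda$ is finite, non-zero and independent of $F$. So the ratio lies between $\inf g_F/\sup g_{F^0}$ and $\sup g_F/\inf g_{F^0}$, the extrema being over $\cD_v$. These two numbers do not depend on $z$ or $n$. By Proposition~\ref{prop:harnack} they differ by a factor of at most $(1+\eps)^2$.
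\end{proof}

The first two types of functional thus define Radon measures $\mu$ on $\cD$ and $\nu$ on $\partial\cD$, and $\mu$ is the measure in~\eqref{eq:mu}. If $f\in C^2$ has bounded support, then $f(z)=f(Z_{\tau_n})=0$ for large $x$. Taking expectations in~\eqref{eq:ito} and passing to the limit gives
\begin{equation}\label{eq:BAR}
\int_\cD\cG f\,\ud\mu+\int_{\partial\cD}\langle\nabla f,\phi\rangle\,\ud\nu=0 .
\end{equation}
Define the right-continuous function
\begin{equation}\label{eq:Adef}
A(u):=2\int_{\cD[0,u]}\phi_1\,\ud\nu .
\end{equation}
For continuous $g$ with compact support in $(0,\infty)$, take $f(z)=\int_x^\infty(u-x)g(u)\,\ud u$ in~\eqref{eq:BAR}. By Fubini's theorem, $\int g(x)a_1\,\ud\mu=\int g(u)A(u)\,\ud u$. This proves~\eqref{eq:Adens}.

\subsection{Resistances in series}
Define the \emph{resistance} of $[v,w]$ by
\[
R(v,w):=\frac1{2\langle U(v,w)\rangle}\in(0,\infty).
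\]
It is non-decreasing in $w$.

\begin{lem}\label{lem:block}
Fix $N\ge1$ and let $w:=v+Nb(v)$. As $v\to\infty$, uniformly in $u\in[v,w]$,
\[
A(u)\sim\frac{w-v}{R(v,w)},\qquad\text{and}\qquad\nu(\cD[v,w])=O(A(v)).
\]
\end{lem}

\begin{proof}
Put $\ell:=w-v$ and $U:=U(v,w)$. Consider the successive periods that begin when $X$ enters $[v,w]$ and end when it next leaves $(v-\ell,w+\ell)$. By Lemma~\ref{lem:ruin}, each period contributes a conditional mean of $O(b(v))$ to $L$. By the same lemma, with conditional probability at least $1/5$ it contains a visit to $w$ followed by a visit to $v$, and so the end of a downcrossing. The mean number of periods before $\tau_n$ is therefore at most $5\,\E_zU_{\tau_n}$. Hence
\begin{equation}\label{eq:nublock}
\nu(\cD[v,w])=O(\ell\langle U\rangle).
\end{equation}

Let $J_t$ be the indicator that an upcrossing is in progress. Then $\ell\,U_{\tau_n}=\int_0^{\tau_n}J\,\ud X$, so $\ell\,\E_zU_{\tau_n}=\E_z\int_0^{\tau_n}J\phi_1\,\ud L$. Since $J=1$ when $X<v$ and $J=0$ when $X>w$, we have $|J-\ind\{X\le u\}|\le\ind\{v\le X\le w\}$. By~\eqref{eq:Adef},
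\[
\big|\ell\langle U\rangle-\tfrac12A(u)\big|\le\int_{\cD[v,w]}|\phi_1|\,\ud\nu=o(\ell\langle U\rangle),
\]
where we used~\eqref{eq:nublock} and $\phi_1\to0$. Both claims follow.
\end{proof}

In particular, $A$ is locally bounded away from zero on a half-line, and~\eqref{eq:bflat} also holds for the ratio $A(x+sb(x))/A(x)$.

Fix $r>0$ and let $r<v<w$. Put $p(z):=\P_z(\tau_r<\tau_w)$. The upcrossings of $[r,w]$ correspond bijectively to those upcrossings of $[r,v]$ after which $w$ is hit before $r$. The completed downcrossings of $[r,w]$ correspond bijectively to those downcrossings of $[v,w]$ after which $r$ is hit before $w$. Take expectations, use the strong Markov property, and pass to the limit of Lemma~\ref{lem:intensity}. This gives
\begin{equation}\label{eq:p12}
R(r,v)=(1-p_1)R(r,w),\qquad R(v,w)=p_2R(r,w),
\end{equation}
for some $p_1,p_2\in[\inf_{\cD_v}p,\sup_{\cD_v}p]$. Consequently,
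\begin{equation}\label{eq:series}
R(r,w)-R(r,v)=\frac{p_1}{p_2}\,R(v,w).
\end{equation}
Both $p$ and $1-p$ are harmonic on $\cD[r,w]$. So Proposition~\ref{prop:harnack} applies to them on $\cD_v$ when $v$ is large and $w\ge v+N_\eps b(v)$.

\begin{prop}\label{prop:series}
If $S(\infty)=\infty$, then $R(r,v)\sim S(v)$ as $v\to\infty$. If $S(\infty)<\infty$, then $R(r,\infty)<\infty$ and $R(r,\infty)-R(r,v)\sim S(\infty)-S(v)$.
\end{prop}

\begin{proof}
Fix $\eps>0$. For large $v_0$ define $v_{j+1}:=v_j+N_\eps b(v_j)$, so that $v_j\to\infty$. By Lemma~\ref{lem:block}, $R(v_j,v_{j+1})\sim S(v_{j+1})-S(v_j)$. By~\eqref{eq:series} and Proposition~\ref{prop:harnack}, the increments $R(r,v_{j+1})-R(r,v_j)$ and $S(v_{j+1})-S(v_j)$ differ by a factor of at most $1+2\eps$, for all $j\ge0$ and all large $v_0$. Now sum over $j$. If $S(\infty)<\infty$, this proves the claim, since $v_0$ is arbitrary.

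Suppose that $S(\infty)=\infty$. The ratio of consecutive increments of $S(v_j)$ tends to one, so $S(v_{j+1})\sim S(v_j)$. The claim follows by monotonicity, as $\eps$ is arbitrary.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
(a) Let $x$ be large and $w\ge x+N_\eps b(x)$. By~\eqref{eq:p12} with $v=x$, the probability $\P_z(\tau_r<\tau_w)$ is within a factor $1+\eps$ of $1-R(r,x)/R(r,w)$. Let $w\to\infty$ and apply Proposition~\ref{prop:series}. We obtain the stated asymptotics with $C_r=1/R(r,\infty)$. Thus the probability of a visit to $[0,r]$ after $\tau_n$ tends to zero as $n\to\infty$, for every $r$. So $Z$ is transient.

\smallskip
(b) Put $g_n(z):=R(r,n)\,\P_z(\tau_n<\tau_r)$ for $r<x\le n$. It is positive by Lemma~\ref{lem:local}. Let $v$ be large and $n\ge v+N_\eps b(v)$. By~\eqref{eq:p12}, on $\cD_v$ the probability of $\{\tau_n<\tau_r\}$ is within a factor $1+\eps$ of $R(r,v)/R(r,n)$. By the strong Markov property at $\tau_v$, $g_n(z)$ is then within a factor $1+\eps$ of $g_v(z)$, for all $z$ with $r<x\le v$. Hence $g_n(z)$ converges to a limit $h_r(z)\in(0,\infty)$, and $g_n(z)/h_r(z)\to1$ uniformly in $r<x\le n$.

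Proposition~\ref{prop:series} identifies $h_r$ with the limit in the theorem, and taking $n=x$ gives $h_r(z)\sim S(x)$. With Lemma~\ref{lem:local} for bounded $x$, we also obtain
\begin{equation}\label{eq:hit}
\P_z(\tau_n<\tau_r)\le C\,\frac{S(x)}{S(n)}\qquad\text{for }r<x\le n,
\end{equation}
and a matching lower bound for $r+1\le x\le n$.

It follows that $\varsigma_r<\taue$ a.s. So $X$ makes infinitely many upcrossings of $[1,2]$ before $\taue$. By Lemma~\ref{lem:local}, each lasts longer than one unit of time with conditional probability bounded away from zero. Hence $\taue=\infty$ a.s., and $Z$ is recurrent.

Write $P_t$ for the transition kernel. Let $f\ge0$ be bounded and Borel with bounded support, and put $f_w(z):=\ind\{x<w\}\,\E_z[f(Z_t);t<\tau_w]$. For $n\ge w$ and $x<n$, the Markov property gives
\[
\E_z\int_0^{\tau_n}f_w(Z_s)\,\ud s\le\E_z\int_0^{\tau_n}f(Z_s)\,\ud s .
\]
Thus $\mu(f_w)\le\mu(f)$, and letting $w\to\infty$ shows that $\mu P_t\le\mu$. By recurrence and Lemma~\ref{lem:local} on the time interval $[t,2t]$, the chain $(Z_{jt})_{j\ge0}$ a.s.\ visits any given subset of positive volume of a fixed ball. So it is Harris recurrent. A recurrent chain has a unique $\sigma$-finite subinvariant measure up to a factor, and that measure is invariant~\cite[Thm~10.4.4]{MT}. As $t>0$ is arbitrary, (b) is proved.

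\smallskip
(c) If $\int^\infty A<\infty$, then $S(\infty)=\infty$ by the Cauchy--Schwarz inequality. Also $S\ge1$, and a transient process is not uniformly ergodic. So we may assume that $Z$ is recurrent. We claim that
\begin{equation}\label{eq:mean}
\E_z\varsigma_r\asymp\int_{x_*}^\infty S(x\wedge u)A(u)\,\ud u\qquad\text{for }x\ge r+1,
\end{equation}
and that the upper bound holds for all $z$. Both sides may be infinite.

Take the grid $(v_j)$ from the proof of Proposition~\ref{prop:series}, with $\eps=1$. For $j\ge1$ we estimate the mean time spent in $[v_j,v_{j+1}]$ before $\varsigma_r$ as a product of three factors.
\begin{itemize}
\item By~\eqref{eq:hit} and its converse, $X$ enters $[v_j,\infty)$ before $\varsigma_r$ with probability $\asymp S(x\wedge v_j)/S(v_j)$.
\item By~\eqref{eq:p12}, on $\cD_{v_{j-1}}$ the probability of $\{\tau_r<\tau_{v_j}\}$ is $\asymp R(v_{j-1},v_j)/R(r,v_j)\asymp b(v_j)/(A(v_j)S(v_j))$. So once $X$ has entered $[v_j,\infty)$, the mean number of downcrossings of $[v_{j-1},v_j]$ before $\varsigma_r$ is $\asymp A(v_j)S(v_j)/b(v_j)$.
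\item Time in $[v_j,v_{j+1}]$ accrues only during these downcrossings, and each contributes a conditional mean $\asymp b(v_j)^2$, by Lemma~\ref{lem:ruin}. For the upper bound, a passage from $[v_j,v_{j+1}]$ to $\{v_{j-1},v_{j+2}\}$ has mean duration $O(b(v_j)^2)$ and ends at $v_{j-1}$ with probability at least $1/4$. For the lower bound, the downcrossing visits the midpoint of $[v_j,v_{j+1}]$ with probability at least $1/2$.
\end{itemize}
The product is $\asymp S(x\wedge v_j)A(v_j)b(v_j)$. The time spent in $[r,v_1]$ before $\varsigma_r$ has bounded mean, since $\inf_{\cD[r,v_1]}\P_z(\varsigma_r\le1)>0$. Summing over $j$ proves~\eqref{eq:mean}.

The test for positive recurrence follows. Letting $x\to\infty$ in~\eqref{eq:mean} shows that $T:=\sup_z\E_z\varsigma_r$ is finite if and only if $\int^\infty SA<\infty$. If $T<\infty$, then $\P_z(\varsigma_r\le2T)\ge1/2$ for all $z$. By Lemma~\ref{lem:local}, the measures $P_{2T+1}(z,\cdot)$ then have a common non-zero minorant. This is Doeblin's condition, which implies uniform ergodicity. Conversely, uniform ergodicity gives $\inf_z\P_z(X_t\le r)>0$ for some $t$ and $r$, and hence $T<\infty$ for that $r$.
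\end{proof}

\section{Growth of the effective cross-section: the proof of Theorem~\ref{thm:A}}\label{sec:formula}

Let $\Theta:=2b\phi_2\,\nu-a_2\,\mu$. We first show that the mass which this signed measure gives to a slab reduces to boundary terms.

\begin{lem}\label{lem:Theta}
There is a function $\Xi(v)=O(b(v)A(v))$ such that $\Theta(\{v<x\le w\})=\Xi(w)-\Xi(v)$ for all large $v$ and all $w>v$.
\end{lem}

\begin{proof}
Let $g\in C^2$ have compact support in $(0,\infty)$. Identity~\eqref{eq:BAR} for $f(z)=g(x)|y|^2$ reads
\[
\int g\,\ud\Theta=I(g'):=\int\Big(\tfrac12a_1g''|y|^2+2g'\langle\Sigma e_x,(0,y)\rangle\Big)\ud\mu+\int g'b^2\phi_1\,\ud\nu .
\]
Fix a smooth function $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $\chi_v(x):=\chi((x-v)/b(v))$. Taking $g=\chi_v-\chi_w$ gives the required identity with
\[
\Xi(v):=-I(\chi_v')-\int\big(\ind\{x>v\}-\chi_v\big)\,\ud\Theta .
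\]
All the integrands here vanish outside $\cD[v,v+b(v)]$. By~\eqref{eq:Adens} and Lemma~\ref{lem:block}, this set has $\mu$-measure $O(b(v)A(v))$ and $\nu$-measure $O(A(v))$. Since $\chi_v'=O(1/b(v))$ and $\chi_v''=O(1/b(v)^2)$, the bound on $\Xi$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(a) Put $\hat A:=A-\bar k\,\Xi$. Since $bk=\phi_1/\phi_2\to0$, we have $\hat A\sim A$. First let $b=b(v)$ and $w=v+b$. Take oscillations and $\|k\|:=\sup|k|$ over the block $\cD[v,w]$, and set
\[
e_v:=b\,\big(\osc k+\|k\|\osc q+b\|k\|^2\big).
\]
By~\eqref{eq:bflat}, $e_v\le C\int_v^w\omega$. By~\eqref{eq:Adef} and Lemmas~\ref{lem:block} and~\ref{lem:Theta},
\begin{align*}
A(w)-A(v)&=\int_{\{v<x\le w\}}k\cdot2b\phi_2\,\ud\nu\\
&=\bar k(v)\Big(\int_{\{v<x\le w\}}q\,a_1\,\ud\mu+\Xi(w)-\Xi(v)\Big)+O(e_vA(v)).
\end{align*}
Replacing $\bar k(v)\Xi(w)$ by $\bar k(w)\Xi(w)$ costs another $O(e_vA(v))$. On $[v,w]$, both $A$ and $\hat A$ equal $A(v)(1+O(b\|k\|))$, again by~\eqref{eq:Adef} and the two lemmas. Using~\eqref{eq:Adens} and the boundedness of $q$, we obtain
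\[
\frac{\hat A(w)}{\hat A(v)}=1+\int_v^w\bar k\bar q+O(e_v).
\]
The last two terms are $O(b\|k\|)=o(1)$, and $(b\|k\|)^2\le e_v$. Therefore
\[
\log\hat A(w)-\log\hat A(v)=\int_v^w\bar k\bar q+O\Big(\int_v^w\omega\Big).
\]
For general $w$, sum this over consecutive blocks. The final incomplete block contributes $o(1)$ both to the increment of $\log A$ and to $\int\bar k\bar q$. Passing from $\hat A$ to $A$ also costs $o(1)$. This proves the formula, and the last statement follows from Cauchy's criterion.

\smallskip
(b) Under (P),
\begin{equation}\label{eq:theta}
xk(z)\to\theta:=s_0\beta/c_0,\qquad q(z)\to\sigma_2^2/\sigma_1^2 .
\end{equation}
So $\bar k\bar q=(\beta/\beta_c+o(1))/x$. As $b=o(x)$, we also have $\omega=o(1/x)$. Part (a) gives $A(\lambda v)/A(v)\to\lambda^{\beta/\beta_c}$ for every $\lambda\ge1$.

\smallskip
(c) Under (P+), $k=(s_0/c_0)\,b'/b+O(\alpha(x)/x)$ and $q=\sigma_2^2/\sigma_1^2+O(\alpha(x))$. Thus $\bar k\bar q-b'/(\beta_cb)$ is integrable at infinity, and
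\[
\omega(x)\le C\big(\osc(b'/b)+\alpha(x/2)/x+b(x)/x^2\big),
\]
where the oscillation is over $[x-2b(x),x+2b(x)]$. The last two terms are integrable, by the Dini condition and $\beta<1$. If $xb'/b=\beta+O(\alpha)$, the first term is bounded by a multiple of those two. If instead $\int^\infty|b''|<\infty$, then Fubini's theorem and~\eqref{eq:bflat} give
\[
\int^\infty\osc(b'/b)\le C\int^\infty b\,|(b'/b)'|\le C\int^\infty\big(|b''|+b/x^2\big)<\infty .
\]
So $\omega$ is integrable, and (a) yields $A\sim Cb^{1/\beta_c}$. The tests follow from Theorem~\ref{thm:class}.
\end{proof}

\section{Return times: the proof of Theorem~\ref{thm:return}}\label{sec:return}

In this section (P) holds, $Z$ is recurrent, $r>0$ is fixed, and $m:=m_c$. By Theorems~\ref{thm:class} and~\ref{thm:A}(b) and Karamata's theorem~\cite[\S1.5]{BGT}, $m\ge0$ and $S$ is regularly varying with index $2m$. In particular $S(2u)\le CS(u)$ for all $u\ge0$. The constant $\theta$ in~\eqref{eq:theta} satisfies $\theta\sigma_2^2=(1-2m)\sigma_1^2$.

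\subsection{Upper bounds}

\begin{lem}\label{lem:upper}
For $r<x\le n$ and $t\ge n^2$,
\begin{equation}\label{eq:confined}
\P_z(\tau_r\wedge\tau_n>t)\le C\,\frac{S(x)}{S(n)}\,e^{-ct/n^2}.
\end{equation}
Moreover, for all $z\in\cD$ and $t>0$,
\begin{equation}\label{eq:global}
\P_z(\varsigma_r>t)\le C\,S(x)/S(\sqrt t).
\end{equation}
\end{lem}

\begin{proof}
We use a simple variant of the Lyapunov functions in~\cite[\S2.2]{BMW}. For $V(z):=x^\gamma+\frac12\lambda\gamma x^{\gamma-2}|y|^2$,
\[
\cG V=\tfrac12\gamma x^{\gamma-2}\big(\sigma_1^2(\gamma-1)+\lambda\sigma_2^2+o(1)\big),\qquad
\langle\nabla V,\phi\rangle=\gamma x^{\gamma-2}b\phi_2\big(\theta-\lambda+o(1)\big).
\]
At $\lambda=\theta$ the first bracket tends to $\sigma_1^2(\gamma-2m)$. Choose $\gamma\in(0,2)\setminus\{2m\}$. Then choose $\lambda$ close to $\theta$, so that the limits of both brackets have the sign of $\gamma-2m$. By~\eqref{eq:ito} there is $r_1>r$ such that $cn^{\gamma-2}\E_z[\tau_{r_1}\wedge\tau_n]\le Cn^\gamma$ for $r_1\le x\le n$. Also $\inf_{\cD[r,r_1]}\P_z(\tau_r\le1)>0$, by Lemma~\ref{lem:local}. Hence $\P_z(\tau_r\wedge\tau_n\le Cn^2)\ge c$ on $\cD[r,n]$, for every $n>r$. The Markov property gives
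\begin{equation}\label{eq:exp}
\sup_{z\in\cD[r,n]}\P_z(\tau_r\wedge\tau_n>t)\le Ce^{-ct/n^2},\qquad n>r,\ t\ge0 .
\end{equation}

Let $n_j:=2^{-j}n$, and let $J$ be the largest index with $n_J\ge x$. Put $T_j:=\tau_r\wedge\tau_{n_j}$ for $0\le j\le J$, and $T_{J+1}:=0$. If $T_0>t$, then $T_j-T_{j+1}>2^{-j-1}t$ for some $j\le J$. For $j<J$ this requires $\tau_{n_{j+1}}<\tau_r$, while $S(x)\ge S(n_{J+1})$. So~\eqref{eq:hit} and~\eqref{eq:exp} give
\[
\P_z(T_0>t)\le C\sum_{j=0}^J\frac{S(x)}{S(n_{j+1})}\,e^{-c2^jt/n^2}\le\frac{S(x)}{S(n)}\sum_{j\ge0}C^{j+2}e^{-c2^jt/n^2}.
\]
This implies~\eqref{eq:confined}. If $r<x\le\sqrt t$, then~\eqref{eq:global} follows from~\eqref{eq:hit} and~\eqref{eq:confined} with $n=\sqrt t$. Otherwise it is trivial.
\end{proof}

\subsection{The Bessel limit and the exact tail}
For $m>0$ let $\mathsf g$ have the Gamma distribution with shape $m$ and scale one, and put $\Phi(\xi):=\P(\mathsf g<\xi^2)$. For $m=0$ put $\Phi:=1$. In both cases
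\begin{equation}\label{eq:Phi0}
\xi^{-2m}\Phi(\xi)\to1/\Gamma(1+m)\qquad\text{as }\xi\downarrow0 .
\end{equation}
Let $Q$ be a squared Bessel process of dimension $2-2m$, which may be negative:
\begin{equation}\label{eq:BESQ}
Q_s=\xi^2+2\int_0^s\sqrt{Q_u}\,\ud B_u+(2-2m)s .
\end{equation}
Its hitting time $\zeta$ of zero is infinite if $m=0$, and has the law of $\xi^2/(2\mathsf g)$ if $m>0$~\cite{GY}. Thus $\P(\zeta>1/2)=\Phi(\xi)$.

\begin{lem}\label{lem:bessel}
Let $n:=\sigma_1\sqrt{2t}$. For every $\xi_0>0$,
\[
\sup_{z:\,x\ge\xi_0n}\big|\P_z(\varsigma_r>t)-\Phi(x/n)\big|\to0\qquad\text{as }t\to\infty .
\]
\end{lem}

\begin{proof}
It suffices to consider sequences along which $x/n\to\xi\in(0,\infty)$. The case $x/n\to\infty$ then follows from the strong Markov property at $\tau_{\xi n}$, since $\Phi(\infty)=1$.

Fix a small $\eps>0$. Stop the process at time $t$, or earlier if $X^2/n^2$ leaves $(\eps/2,2/\eps)$. The error terms below are bounds on the $L^2$ norm of the supremum up to this stopping time. Let $\Lambda:=\int2b\phi_2\,\ud L$. In~\eqref{eq:Y2} we have $|Y|=o(n)$, and the martingale has quadratic variation $o(n^4)$. Hence $\Lambda_s=\sigma_2^2s+o(n^2)$. Next, for a Brownian motion $\widetilde B$,
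\[
\ud X^2=2X\sqrt{a_1}\,\ud\widetilde B+a_1\,\ud s+Xk\,\ud\Lambda .
\]
Here $a_1\to\sigma_1^2$ and $Xk\to\theta$ uniformly. So $Q^t_s:=X_{2ts}^2/n^2$, for $s\le1/2$, satisfies~\eqref{eq:BESQ} up to the stopping time with an error $o(1)$, where $B$ is the rescaling of $\widetilde B$.

Let $Q$ solve~\eqref{eq:BESQ} with the same $B$. The square root is Lipschitz on $[\eps/2,2/\eps]$. By Doob's inequality and Gronwall's lemma, $Q^t-Q\to0$ uniformly in probability, up to time $1/2$ or the exit of either process from that interval. Hence the same holds up to time $1/2$ or the exit of $Q$ from $[\eps,1/\eps]$. As $\eps$ is arbitrary,
\[
\liminf\P_z(\varsigma_r>t)\ge\P(\zeta>1/2)=\Phi(\xi).
\]
This settles the case $m=0$.

Let $m>0$, $s\in(0,1)$ and $\eps\in(0,\xi)$. The same approximation gives
\[
\liminf\P_z(\tau_{\eps n}\le(1-s)t)\ge\P(\zeta<(1-s)/2).
\]
By~\eqref{eq:global}, the remaining time to reach $r$ exceeds $st$ with probability at most $CS(\eps n)/S(\sqrt{st})$, which tends to $C(2\sigma_1^2\eps^2/s)^m$. Letting $\eps\to0$ and then $s\to0$ gives $\limsup\P_z(\varsigma_r>t)\le\Phi(\xi)$.
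\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:return}]
Let $n:=\sigma_1\sqrt{2t}$, fix $s\in(0,1)$, and take $\eps>0$ with $2\sigma_1^2\eps^2\le s$. By Theorem~\ref{thm:class}(b), $S(n)\P_z(\tau_{\eps n}<\tau_r)\to h_r(z)\eps^{-2m}$. The strong Markov property at $\tau_{\eps n}$ and Lemma~\ref{lem:bessel} give
\[
\liminf_{t\to\infty}S(n)\,\P_z(\varsigma_r>t)\ge h_r(z)\,\eps^{-2m}\Phi(\eps).
\]
If $\varsigma_r>t$, then either $\tau_r\wedge\tau_{\eps n}>st$, or $X$ reaches $\eps n$ before $r$ and then takes longer than $(1-s)t$ to return. By Lemma~\ref{lem:bessel} and~\eqref{eq:confined},
\[
\limsup_{t\to\infty}S(n)\,\P_z(\varsigma_r>t)\le h_r(z)\,\eps^{-2m}\Phi\big(\eps/\sqrt{1-s}\big)+CS(x)\,\eps^{-2m}e^{-cs/\eps^2}.
\]
Let $\eps\to0$, using~\eqref{eq:Phi0}, and then let $s\to0$.
\end{proof}

\section{Stability: the proof of Theorem~\ref{thm:TV}}\label{sec:stability}

Now suppose that (P) holds and $\int^\infty A<\infty$. Then $M:=M_c\ge0$ and $m=M+1$. Part (a) of the theorem follows from~\eqref{eq:Adens}, Theorem~\ref{thm:A}(b) and Karamata's theorem. The latter also gives
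\begin{equation}\label{eq:karamata}
S(u)A(u)\sim\frac u{2m},\qquad uA(u)=O(\bar\pi(u)).
\end{equation}
Fix $r>0$, and put $K:=\cD[0,r]$ and $\Pi(t):=\P_\pi(\varsigma_r>t)$.

\subsection{The stationary return time}

\begin{lem}\label{lem:Pi}
As $t\to\infty$, $\Pi(t)\sim\bar\pi(\sigma_1\sqrt{2t})/\Gamma(1+M)$.
\end{lem}

\begin{proof}
Let $n:=\sigma_1\sqrt{2t}$ and $\eps>0$. By~\eqref{eq:global} and~\eqref{eq:karamata}, for large $t$ the starting points with $x\le\eps n$ contribute at most
\[
\frac C{S(n)}\Big(1+\int_{x_*}^{\eps n}SA\Big)\le C\eps^2nA(n)\le C\eps^2\bar\pi(n).
\]
By Lemma~\ref{lem:bessel}, the other starting points contribute $\int_{\{x>\eps n\}}\Phi(x/n)\,\pi(\ud z)+o(\bar\pi(n))$.

If $M=0$, then $\bar\pi$ is slowly varying and $\Phi(\infty)=1$, so this is asymptotic to $\bar\pi(n)$. If $M>0$, its ratio to $\bar\pi(n)$ tends to $\int_\eps^\infty\Phi(\xi)\,2M\xi^{-2M-1}\ud\xi$. As $\eps\to0$, this integral tends to
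\[
\E[\mathsf g^{-M}]=\frac{\Gamma(m-M)}{\Gamma(m)}=\frac1{\Gamma(1+M)}.\qedhere
\]
\end{proof}

\subsection{Coupling from a compact set}
Two copies started in $K$ approach each other faster than they approach $\pi$. Define the non-increasing function
\[
D(t):=\sup\big\{\|P_{t+s}(z,\cdot)-P_t(z',\cdot)\|_\TV:\ z,z'\in K,\ 0\le s\le1\big\}.
\]

\begin{lem}\label{lem:coupling}
We have $D(t)=o(t^{-p})$ for $p=1$, and for every $p\in(1,m)$.
\end{lem}

\begin{proof}
Let $K':=\cD[0,r+1]$, and let $\psi$ be the uniform law on a closed ball in the interior of $K$. By Lemma~\ref{lem:local} there is $\eta\in(0,1)$ such that $P_1(z,\cdot)\ge\eta\psi$ on $K'$ and $\P_z(\tau_{r+1}>3)\ge\eta$ on $K$.

We use the usual splitting construction~\cite[Ch.~5]{MT}. If $j\ge0$ is an integer and $Z_j\in K'$, declare $j+1$ a regeneration time with probability $\eta\,\frac{\ud\psi}{\ud P_1(Z_j,\cdot)}(Z_{j+1})$, using independent randomisation. Given the past up to time $j$, a regeneration then occurs with probability $\eta$, in which case $Z_{j+1}$ has law $\psi$. Start the process from $z\in K$ at a time $-s\in[-2,0]$, and let $T$ be the first regeneration time. We claim that, uniformly in $z$ and $s$,
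\begin{equation}\label{eq:regen}
\P(T>t)\le C/S(\sqrt t).
\end{equation}

Divide time into trials. A trial begins at a time $t_0$ at which $Z\in K$, the first one at $t_0=-s$. Let $j$ be the least non-negative integer with $j\ge t_0$, so that $j+1-t_0\le3$. The trial succeeds if $j+1$ is a regeneration time, which has conditional probability at least $\eta^2$. The next trial begins at the first time in $[j+1,\infty)$ at which $Z\in K$.

Suppose that a trial lasts longer than $t+3$. If $Z_{j+1}\in K'$, then the return to $K$ from there takes longer than $t$. Otherwise, one of the passages from $K$ to level $r+1$ completed during $[t_0,j+1]$ is followed by a return to $K$ that takes longer than $t$. The mean number of these passages is at most $1/\eta$. By~\eqref{eq:global} and the doubling property of $S$, a trial therefore lasts longer than $t$ with conditional probability at most $C/S(\sqrt t)$.

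If $T>t$, then for some $i$ the first $i-1$ trials fail and the $i$th lasts longer than $t/(2i^2)$. Hence
\[
\P(T>t)\le C\sum_{i\ge1}\frac{(1-\eta^2)^{i-1}}{S\big(\sqrt{t/2}\,/i\big)},
\]
and the doubling property gives~\eqref{eq:regen}.

The integral $\int^\infty t^{p-1}S(\sqrt t)^{-1}\ud t$ is finite for $p<m$. It is also finite for $p=1$, since $u/S(u)\sim2mA(u)$ is integrable. So for $p$ as in the lemma, $\E T^p$ is bounded and $\P(T>t)=o(t^{-p})$, uniformly in $z$ and $s$.

Under $\P_\psi$ the regeneration times form a renewal process. Its increment law has a finite $p$th moment, and it is aperiodic because it charges $1$. For any such law and $p\ge1$, the first common renewal $T^*$ of two independent copies with deterministic delays has a finite $p$th moment (Pitman~\cite{Pitman}; see also~\cite[Ch.~II]{Lindvall}). At a common renewal both copies of $Z$ have law $\psi$. Starting the copies at times $0$ and $-1$, we get
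\[
e_j:=\|\psi P_{j+1}-\psi P_j\|_\TV\le\P(T^*>j)=o(j^{-p}).
\]
The sequence $e_j$ is non-increasing. Conditioning on $T$ gives
\[
\|P_{j+s}(z,\cdot)-\psi P_j\|_\TV\le\P(T>j/2)+e_{\lfloor j/2\rfloor}\,\E T=o(j^{-p}),
\]
uniformly in $z\in K$ and $s\in[0,2]$. Take $j=\lfloor t\rfloor$ and use the triangle inequality.
\end{proof}

\subsection{The exact rate of convergence}

\begin{proof}[Proof of Theorem~\ref{thm:TV}\textup{(b)} and \textup{(c)}]
Choose $r$ so large that $K$ contains the starting points and the set $B$. Write $\varsigma=\varsigma_r$. By stationarity and the strong Markov property,
\[
\pi=\P_\pi(Z_t\in\cdot\,,\varsigma>t)+\E_\pi\big[P_{t-\varsigma}(Z_\varsigma,\cdot);\varsigma\le t\big].
\]
Therefore, for $z\in K$,
\begin{equation}\label{eq:decomp}
P_t(z,\cdot)-\pi=\Pi(t)P_t(z,\cdot)-\P_\pi(Z_t\in\cdot\,,\varsigma>t)+\mathcal R_t,
\end{equation}
where $\mathcal R_t:=\E_\pi[P_t(z,\cdot)-P_{t-\varsigma}(Z_\varsigma,\cdot);\varsigma\le t]$. We show that $\|\mathcal R_t\|_\TV=o(\Pi(t))$, uniformly in $z\in K$.

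Fix $\eps\in(0,1)$. On $\{\varsigma\le(1-\eps)t\}$, the triangle inequality bounds the norm of the integrand by $(1+\varsigma)D(\eps t)$. Elsewhere the norm is at most one. So
\begin{equation}\label{eq:rem}
\|\mathcal R_t\|_\TV\le D(\eps t)\Big(1+\int_0^t\Pi(s)\,\ud s\Big)+\Pi((1-\eps)t)-\Pi(t).
\end{equation}
By Lemma~\ref{lem:Pi}, $\Pi$ is regularly varying with index $-M$. If $M<1$, the bracket in~\eqref{eq:rem} is $O(t\Pi(t))$, and we use Lemma~\ref{lem:coupling} with $p=1$. If $M\ge1$, the bracket is $O(t^{1/4})$, and we use that lemma with $p=M+1/2$. In both cases the first term in~\eqref{eq:rem} is $o(\Pi(t))$. Hence $\limsup\|\mathcal R_t\|_\TV/\Pi(t)\le(1-\eps)^{-M}-1$, and $\eps$ is arbitrary.

The first two measures on the right of~\eqref{eq:decomp} both have mass $\Pi(t)$. Therefore
\[
\|P_t(z,\cdot)-\pi\|_\TV\le(1+o(1))\Pi(t).
\]
In particular, $P_t(z,B)\to\pi(B)$. The second measure does not charge $K$, so for $B\subset K$,
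\[
P_t(z,B)-\pi(B)=(\pi(B)+o(1))\Pi(t).
\]
With Lemma~\ref{lem:Pi}, this proves (c) and the upper bound in (b). Taking $B=K$ proves the lower bound in (b) up to a factor $\pi(K)$. The right-hand side of~\eqref{eq:TV} does not depend on $r$, and $\pi(K)\to1$ as $r\to\infty$. This completes the proof.
\end{proof}

\subsection{Concluding remarks}
Beyond (N), the proofs of Theorems~\ref{thm:A}(b), \ref{thm:return} and~\ref{thm:TV} use only that $a_i\to\sigma_i^2$ and that $xk(z)$ has a finite limit $\theta$. These results therefore hold under those weaker conditions, with $\theta\sigma_2^2/\sigma_1^2$ in place of $\beta/\beta_c$, whether or not $b$ is regularly varying. When $A$ decays faster than every power, Theorems~\ref{thm:class} and~\ref{thm:A}(a) still apply, but there is no Bessel limit. We have not determined the exact rate of convergence in that regime.

\end{document}
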